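\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title{K3 surfaces with 24, 145 and 240 smooth rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28}
\keywords{K3 surfaces, finite automorphism groups, $(-2)$-curves, root systems, unirationality}

\begin{document}

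\begin{abstract}
We give a short common proof, with no computer calculation, of the three theorems that open Roulleau's atlas of K3 surfaces with finite automorphism group. All the $(-2)$-curves are found from one inequality for the root systems $\sD_4$ and $\sE_8$. The proof includes the unirationality of the moduli space of $U(4)\oplus\bA_1^{\oplus3}$-polarized K3 surfaces, which the atlas states without an argument.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Nikulin and Vinberg, $118$ lattices of rank at least $3$ occur as N\'eron--Severi lattices of complex projective K3 surfaces with finite automorphism group. Roulleau's atlas \cite{Rou} describes projective models of these surfaces and their $(-2)$-curves. Its principal statements, Theorems 1.1--1.3, concern three of the families. We prove these three theorems by one elementary argument; the other entries of the atlas are not treated here.

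Given eight points on a surface, a symbol such as $(2^3,1^5)$ stands for multiplicity $2$ at three of them and $1$ at the other five. In the lists below there is one curve for each way of distributing the multiplicities. A smooth conic is \emph{$6$-tangent} to a sextic if all their intersection multiplicities are even.

\begin{thm}\label{thm:9}
A general K3 surface $X$ with $\NS(X)\simeq U(2)\oplus\bA_1^{\oplus7}$ has exactly $240$ $(-2)$-curves. It admits a double cover $f_1\colon X\to\PP^2$ whose branch curve is a sextic with $8$ nodes. The $(-2)$-curves are mapped to the $8$ nodes and to
\begin{itemize}
\item $28$ lines $(1^2,0^6)$, $56$ conics $(1^5,0^3)$ and $56$ cubics $(2,1^6,0)$,
\item $56$ quartics $(2^3,1^5)$, $28$ quintics $(2^6,1^2)$ and $8$ sextics $(3,2^7)$.
\end{itemize}
The map $f_1$ lifts to a double cover $\pi\colon X\to Z$ of the blow-up of the nodes, and $|\pi^*(-K_Z)|$ defines a second double cover $f_2\colon X\to\PP^2$. The branch sextic of $f_2$ is smooth, and the $(-2)$-curves lie in pairs over $120$ conics that are $6$-tangent to it. The two covering involutions generate $\Aut(X)\simeq(\ZZ/2\ZZ)^2$.
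\end{thm}

(The quintics have six double points; the number $2$ in \cite{Rou} is a misprint.) On the Hirzebruch surface $\bF_4$, let $s$ be the negative section and $f$ a fiber, and put $L=s+4f$, $L'=s+5f$.

\begin{thm}\label{thm:10}
A general K3 surface $X$ with $\NS(X)\simeq U\oplus\bA_1^{\oplus8}$ has exactly $145$ $(-2)$-curves. It admits a double cover $f_1\colon X\to\bF_4$ with branch curve $s+b$, where $b\in|3L|$ is disjoint from $s$ and has $8$ nodes. The $(-2)$-curves are mapped to the $8$ nodes, to $s$, and to
\begin{itemize}
\item $8$ fibers $(1,0^7)$ and $8$ curves $(1^7,0)$ in $|L'|$,
\item $56$ curves $(1^5,0^3)$ in $|L|$, $56$ curves $(2^3,1^5)$ in $|2L|$ and $8$ curves $(3,2^7)$ in $|3L|$.
\end{itemize}
A second double cover $f_2\colon X\to\PP^2$ is branched over a sextic with one node. It maps the $(-2)$-curves to the node, to $8$ lines through the node that are tangent to the sextic elsewhere, and to $64$ conics that are $6$-tangent to the sextic. The two covering involutions generate $\Aut(X)\simeq(\ZZ/2\ZZ)^2$.
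\end{thm}

\begin{thm}\label{thm:5}
A K3 surface $X$ with $\NS(X)\simeq U(4)\oplus\bA_1^{\oplus3}$ has exactly $24$ $(-2)$-curves. It is a double plane with smooth branch sextic, and these curves lie in pairs over $12$ conics that are $6$-tangent to the sextic.

The curves fall into three sets of $8$. Between two different sets, every intersection number is $0$ or $4$, each curve has intersection number $4$ with exactly four curves of the other set, and this incidence relation is the M\"obius configuration $8_4$.

The moduli space of $U(4)\oplus\bA_1^{\oplus3}$-polarized K3 surfaces is unirational.
\end{thm}

The method is to work in coordinates adapted to the double plane that carries the $6$-tangent conics. If $h$ is the pull-back of a line, the curves over the conics are classes $h+\alpha$, with $\alpha$ a root of $\sD_4$ or $\sE_8$. In both root systems, every vector $v$ satisfies $(v,\alpha)\geq|v|$ for some root $\alpha$. This forces every $(-2)$-curve to have degree at most $2$, and the curves can then be read off.

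Let us compare this with earlier proofs. In \cite[Section 2.3]{Rou}, the curves are found by computer. The lists of $240$ and $145$ curves are shown to be complete by a second computation, which tiles the nef cones with $42\,456\,960$ and $30\,683\,520$ chambers. The automorphism groups are taken from Kondo's classification \cite{Kon}. The curves of Theorems \ref{thm:9} and \ref{thm:10} can also be obtained from the work of Alexeev and Nikulin \cite{AN}, which rests on the classification of non-symplectic involutions and on Coxeter diagrams; in rank $9$ this comes down to the classical $(-1)$-curves of a del Pezzo surface. Equations for these two families are given by Clingher, Malmendier and Roulleau \cite{CMR}, who build on \cite{Rou}. Our proof uses neither classification, nor Vinberg's algorithm, and it does not need the Torelli theorem to construct automorphisms.

The closest precedent for our argument is due to Nikulin, who found the $24$ curves of Theorem~\ref{thm:5} and their relation with the roots of $\sD_4$; see \cite[Section 8.3]{Nik} and \cite[Section 5.3]{Rou}. The inequality is classical as well: it expresses that $\sD_4$ and $\sE_8$ have covering radius $1$ \cite[Chapters 4 and 21]{CS}, and we include a direct proof. The use of a covering radius to control simple roots, as we do in rank $10$, is Conway's idea \cite{Con}. The bound on $\Aut(X)$ is the usual discriminant group argument of Nikulin and Kondo.

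The unirationality in Theorem \ref{thm:5} is asserted in the introduction of \cite{Rou}, but it is not proved in Section 5.3 there, nor recorded in the final table. Barros \cite[Section 4.1, case 14]{Bar} lists even the uniruledness of this space as undecided. We give a proof in Section \ref{sec:moduli}.

\section{Notation, Preliminaries}

\subsection{Notation and conventions}

All surfaces are complex and projective, and we identify a $(-2)$-curve with its class. We write $U$ for the hyperbolic plane and $\bA_1=[-2]$. A double cover may contract curves unless it is called finite.

We use the following basic facts on a K3 surface $X$; see \cite[Chapters 2, 8 and 15]{Huy}. A class of square $-2$ is effective up to sign. An irreducible curve of negative square is a $(-2)$-curve and is alone in its linear system. A class of positive square can be made nef by a change of sign and reflections in classes of square $-2$. A class in the closed positive cone is nef if it is non-negative on the $(-2)$-curves. The group $\Aut(X)$ acts faithfully on $H^2(X,\ZZ)$.

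``General'' means outside a nowhere dense closed analytic subset of the moduli space. For general $X$, the only Hodge isometries of the transcendental lattice $T$ are $\pm1$, since $O(T)/{\pm1}$ acts effectively and properly discontinuously on the period domain. Generality is used only in Proposition \ref{prop:aut} and in the last paragraph of Section \ref{sec:10}.

\subsection{Linear systems on K3 surfaces}

Parts a)--c) below are due to Saint-Donat \cite[2.7, 5.1, 5.2, 6.1, 7.2]{SD}. Part d) describes the Weierstrass model \cite[Sections 2.3 and 11.2]{Huy}, and the last assertion is the local theory of double covers \cite[Section III.7]{BHPV}.

\begin{thm}\label{thm:SD}
Let $D$ be a nef class on a K3 surface $X$.
\begin{enumerate}[a)]
\item If $D^2>0$, then $|D|$ is base-point free, unless $D=kE+\Gamma$ for an elliptic curve $E$ and a $(-2)$-curve $\Gamma$ with $E\cdot\Gamma=1$.
\item If $D^2=2$ and $|D|$ is base-point free, it defines a double cover of $\PP^2$ branched over a sextic. The contracted curves are those orthogonal to $D$.
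\item If $D^2=8$, $D$ is primitive and $D\cdot E\geq4$ for every elliptic curve $E$, then $|D|$ defines the contraction of the curves orthogonal to $D$, onto a complete intersection of three quadrics in $\PP^5$.
\item If $D^2=0$ and $D$ is primitive, then $|D|$ is an elliptic fibration. If it has a section $a$, there is a double cover $X\to\bF_4$ branched over a disjoint union $s+b$, $b\in|3L|$, under which $s$ and $f$ pull back to $2a$ and $D$. The contracted curves are those orthogonal to $a$ and $D$.
\end{enumerate}
Suppose in b) or d) that the contracted curves are pairwise disjoint. Then they correspond bijectively to the singular points of the branch curve, these points are nodes, and $X$ is a finite double cover of the blow-up of the nodes.
\end{thm}

\subsection{About the root systems $\sD_4$ and $\sE_8$}

Let $V=\RR^n$, $n\in\{4,8\}$, with scalar product $(\,,)$ and orthonormal basis $e_1,\dots,e_n$. Put $e_J=\sum_{i\in J}e_i$ and $\omega=\frac12\sum_i e_i$. We use the positive definite even lattices
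\[
\sD_n=\Bigl\{v\in\ZZ^n:\ \sum v_i\text{ is even}\Bigr\},\qquad \sE_8=\sD_8\cup(\sD_8+\omega-e_1).
\]
A \emph{root} is a vector of norm $2$ in $\sD_4$ if $n=4$, and in $\sE_8$ if $n=8$. The roots are the \emph{integral} roots $\pm e_i\pm e_j$ and, for $n=8$, the $128$ \emph{half-integral} roots $\omega-e_J$ with $|J|$ odd.

\begin{lem}\label{lem:key}\leavevmode
\begin{enumerate}[a)]
\item For every $v\in V$ there is a root $\alpha$ with $(v,\alpha)\geq|v|$.
\item Every $u\in[-\frac12,\frac12]^8$ lies within distance $1$ of $0$ or of a half-integral root.
\end{enumerate}
\end{lem}

\begin{proof}
a) Replace $v$ by an element of its Weyl orbit with the largest first coordinate. The Weyl group contains the permutations and the even sign changes, so we may assume $v_1\geq v_2\geq|v_i|$ for $i\geq3$. We claim that $t=\sum_{i\geq3}|v_i|$ is at most $2v_1$. This is clear for $n=4$. For $n=8$, take a half-integral root $\beta$ with $\beta_1=\frac12$ and $\beta_iv_i\leq0$ for $i\geq3$, the sign of $\beta_2$ being fixed by parity. The reflection in $\beta$ cannot increase $v_1$, so $0\leq2(v,\beta)\leq v_1+v_2-t$, which gives the claim. Therefore
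\[
|v|^2\leq v_1^2+v_2^2+v_2t\leq(v_1+v_2)^2,
\]
and we take $\alpha=e_1+e_2$.

b) The condition is closed, so assume that all $|u_i|<\frac12$. Let $\lambda\in\sE_8$ be nearest to $u$. Then $(u-\lambda,\alpha)\leq1$ for every root $\alpha$, so $|u-\lambda|\leq1$ by a). If $\lambda\in\ZZ^8$, then $|u|\leq|u-\lambda|\leq1$. Otherwise the bounds $|\lambda_i|<\frac32$ show that $\lambda$ is a half-integral root.
\end{proof}

\subsection{The three lattices and their $(-2)$-curves}

Give $\RR h\oplus\RR a\oplus V$ the form for which this sum is orthogonal and
\[
h^2=2,\qquad a^2=-2,\qquad v\cdot w=-2(v,w)\quad(v,w\in V).
\]
For a root $\alpha$ and, when $n=8$, an index $i$, put
\[
C_\alpha=h+\alpha,\qquad B_i^\pm=\tfrac12(h-a)\pm e_i.
\]
These classes have square $-2$. We define three lattices, indexed by their rank, and a subset $\cR$ of each:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l|c}
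\text{Lattice}&|\det|&\cR&\#\cR\\\hline
N_5=\ZZ h\oplus\sD_4&2^7&\text{all }C_\alpha&24\\
N_9=\ZZ h\oplus\sE_8&2^9&\text{all }C_\alpha&240\\
N_{10}=N_9+\ZZ a+\ZZ B_1^+&2^8&a,\ \text{all }B_i^\pm,\ \text{the }C_\alpha\text{ with }\alpha\text{ half-integral}&145
\end{array}
\]
Sections \ref{sec:5}--\ref{sec:10} identify them with the lattices of the introduction. Explicitly, $N_{10}$ consists of the classes $dh-ma+v$ with either $d,m\in\ZZ$ and $v\in\sE_8$, or $d,m\in\frac12+\ZZ$ and $v\in e_1+\sE_8$.

Distinct members of $\cR$ have non-negative product. Indeed,
\begin{equation}\label{eq:int}
C_\alpha\cdot C_\beta=2-2(\alpha,\beta),\qquad C_\alpha\cdot B_i^\pm=1\mp2\alpha_i,\qquad B_i^+\cdot B_i^-=2,\qquad a\cdot B_i^\pm=1,
\end{equation}
and the remaining products vanish.

From now on, $N$ is one of these lattices and $X$ is a K3 surface with $\NS(X)=N$. We choose the identification so that $h$ is nef. In rank $10$, reflecting in $a$ if necessary, we also take $a$ effective. The only classes of square $-2$ orthogonal to $h$ are $\pm a$ in rank $10$, and there are none in ranks $5$ and $9$. So $a$ is a $(-2)$-curve, and no other curve is orthogonal to $h$.

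\begin{prop}\label{prop:curves}
The set of $(-2)$-curves on $X$ is $\cR$.
\end{prop}

\begin{proof}
We first show that a class $x$ with $x\cdot R\geq0$ for all $R\in\cR$ satisfies $x^2\geq0$. In ranks $5$ and $9$, write $x=dh+v$. Then $d\geq(v,\alpha)$ for every root $\alpha$, so $d\geq|v|$ by Lemma \ref{lem:key} a), as required.

In rank $10$, write $x=ka+c(h-a)+v$, and note that $h-a$ is isotropic and orthogonal to $V$. From $x\cdot B_i^\pm=k\mp2v_i\geq0$ we get $|v_i|\leq k/2$. If $k=0$, then $x^2=0$. If $k>0$, Lemma \ref{lem:key} b) gives $\lambda$, zero or a half-integral root, with $|v-k\lambda|\leq k$. Take $R=a$ or $R=C_\lambda$ accordingly. Then $x-kR$ equals $v-k\lambda$ modulo $h-a$, so
\[
x^2-2k\,x\cdot R-2k^2=(x-kR)^2=-2|v-k\lambda|^2\geq-2k^2,
\]
and again $x^2\geq0$.

Now let $A\neq a$ be a $(-2)$-curve. By the above, $A\cdot R<0$ for some $R\in\cR$. The members of $\cR$ are effective, so $A$ is a component of $R$ and $0<A\cdot h\leq2$. Write $A=dh-ma+v$, with $m=0$ in ranks $5$ and $9$, and $2m=A\cdot a\geq0$ in rank $10$. Then
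\[
d\in\{\tfrac12,1\},\qquad m^2+|v|^2=d^2+1.
\]
If $d=\frac12$, then $m=\frac12$ and $v=\pm e_i$, so $A=B_i^\pm$. If $d=1$, then $|v|^2$ is even, so $m=0$ and $v$ is a root. In rank $10$ this root is half-integral, because $h\pm e_i\pm e_j=a+B_i^\pm+B_j^\pm$ is reducible. Thus $A\in\cR$.

Conversely, each $R\in\cR$ is effective of negative square, so it has negative product with some $(-2)$-curve $A$. Since $A\in\cR$, this forces $R=A$.
\end{proof}

\subsection{The double plane defined by $h$}

\begin{prop}\label{prop:plane}
The system $|h|$ defines a double cover $f_2\colon X\to\PP^2$, whose involution $\tau$ acts on $V$ as $-1$. The branch sextic is smooth in ranks $5$ and $9$; in rank $10$ its only singularity is a node, the image of $a$. Each pair of curves $C_\alpha,C_{-\alpha}$ lies over a $6$-tangent conic. Each pair $B_i^+,B_i^-$ lies over a line through the node that meets the sextic with even multiplicities.
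\end{prop}

\begin{proof}
If $|h|$ had base points, Theorem \ref{thm:SD} a) would give $h=2E+\Gamma$, with $h\cdot\Gamma=0$. Then $N=N_{10}$ and $\Gamma=a$, whereas $\frac12(h-a)\notin N_{10}$. So Theorem \ref{thm:SD} gives the cover and the singularities of the sextic.

The involution fixes $h$ and $a$, hence preserves $V$. For $v\in N\cap V$, the class $v+\tau v\in V$ is pulled back from the plane or from its blow-up at the node, so it is zero. Hence $\tau$ exchanges the two curves of each pair. They therefore map birationally onto their common image, whose degree is $C_\alpha\cdot h=2$ or $B_i^\pm\cdot h=1$. The cover splits over this image, so the equation of the sextic restricts to a square on it. The lines contain the node because $a\cdot B_i^\pm=1$.
\end{proof}

\subsection{On the automorphism groups}

In this subsection $N$ is $N_9$ or $N_{10}$. We shall see that its discriminant group $N^*/N$ is killed by $2$.

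\begin{prop}\label{prop:aut}
If $X$ is general, then $\Aut(X)$ has order at most $4$.
\end{prop}

\begin{proof}
An automorphism $g$ permutes $\cR$. In rank $10$ it fixes $a$, which by \eqref{eq:int} is the only curve having intersection number $1$ with two others. The sum of the members of $\cR$ is $240h$ or $136h-7a$. So $g$ fixes $h$ and preserves $V$.

Since $g=\pm1$ on $T$, it acts trivially on $T^*/T\simeq N^*/N$. For an integral root $\alpha$ we have $\alpha/2\in N^*$, so $g\alpha-\alpha$ and $g\alpha+\alpha$ lie in $2N\cap V=2\sE_8$. Their norms add up to $8$, which is the minimal norm of $2\sE_8$. Hence $g\alpha=\pm\alpha$. Non-orthogonal roots get the same sign and the root system $\sD_8$ is irreducible, so $g=\pm1$ on $V$. The signs on $V$ and on $T$ determine $g$.
\end{proof}

The next lemma will be applied to both covers $f_1$.

\begin{lem}\label{lem:second}
Let $\pi\colon X\to Z$ be a finite double cover of a smooth surface, with involution $\iota$, such that $\pi^*\Pic(Z)$ has finite index in $N$. Suppose that the ramification divisor is a member of $|h|$ in rank $9$, and the sum of $a$ and a member of $|h|$ in rank $10$. Then every $(-2)$-curve $A\neq a$ is the pull-back of its image. If $X$ is general, then $\Aut(X)=\langle\iota,\tau\rangle\simeq(\ZZ/2\ZZ)^2$.
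\end{lem}

\begin{proof}
The involution $\iota$ acts trivially on $N$, so it preserves $A$. The ramification divisor is smooth, and a smooth member of the nef and big system $|h|$ is connected, of genus $2$. So $A$ is not a ramification curve, and $A=\pi^*\pi(A)$. Finally, $\iota$ and $\tau$ differ on $V$, so they are two distinct involutions in a group of order at most $4$.
\end{proof}

\section{Rank 5: the lattice $U(4)\oplus\bA_1^{\oplus3}$}\label{sec:5}

\subsection{The configuration}

In $N_5$, the classes
\begin{equation}\label{eq:basis5}
F=2h+2e_1,\qquad F'=2h+2\omega,\qquad A_i=h+e_1+e_{i+1}\quad(i=1,2,3)
\end{equation}
have the Gram matrix of $U(4)\oplus\bA_1^{\oplus3}$. Its determinant is $2^7$, so they form a basis. Propositions \ref{prop:curves} and \ref{prop:plane} now give the first paragraph of Theorem \ref{thm:5}.

Sort the roots $\pm e_i\pm e_j$ into three sets according to the partition of $\{1,2,3,4\}$ into $\{i,j\}$ and its complement. Each set consists of an orthogonal basis and its negative. Roots from different sets have scalar product $1$ or $-1$, and by \eqref{eq:int} the corresponding curves have intersection number $0$ or $4$, respectively.

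Let $S=\{\pm r_1,\dots,\pm r_4\}$ and $S'$ be two of the sets. The members of $S'$ have the form $\frac12\sum\pm r_i$. Their mutual scalar products are even, so any two differ in an even number of signs. After changing the sign of $r_1$ if necessary,
\[
S'=\{\pm r'_1,\dots,\pm r'_4\},\qquad r'_j=\tfrac12(r_1+r_2+r_3+r_4)-r_j.
\]
The pairs with scalar product $-1$ are
\[
\{r_i,-r'_j\}\ (i\neq j),\qquad\{r'_i,-r_j\}\ (i\neq j),\qquad\{r_i,r'_i\},\qquad\{-r'_j,-r_j\}.
\]
The first two families are the edges of two cubes, and the last two join corresponding vertices of these cubes. The incidence graph is thus the $4$-dimensional cube, which is the Levi graph of the M\"obius configuration \cite{Cox}. This proves the second paragraph of Theorem \ref{thm:5}. Within one set, \eqref{eq:int} gives intersection number $6$ for opposite roots and $2$ for the other pairs.

\subsection{Unirationality of the moduli space}\label{sec:moduli}

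An even lattice of signature $(1,4)$ has a unique primitive embedding in the K3 lattice up to isometry, and its orthogonal complement contains $U$ \cite[Theorem 14.1.12]{Huy}. The moduli space $\cM$ of $N_5$-polarized K3 surfaces is the quotient of the period domain by the isometries fixing $N_5$ pointwise. It is quasi-projective, and it is irreducible because the complement contains $U$ \cite[Section 3 and Proposition 5.6]{Dol}. A very general point of $\cM$ comes from a surface with $\NS(X)=N_5$. We may take $h$ nef, since a change of sign or a reflection in a $(-2)$-class does not alter the period point.

The classes $F$ and $F'$ of \eqref{eq:basis5} are non-negative on $\cR$, so they define elliptic fibrations. The classes $F-A_i$ and $F'-A_i$ belong to $\cR\setminus\{A_1,A_2,A_3\}$. Hence, in each fibration, $A_1,A_2,A_3$ lie in three different fibers. Choose bases $s_0,s_1$ of $H^0(F)$ and $t_0,t_1$ of $H^0(F')$ for which these fibers lie over $(1:0)$, $(0:1)$ and $(1:1)$.

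The class $H=F+F'$ is nef and primitive, with $H^2=8$ and $H\cdot N_5=4\ZZ$. The only curves orthogonal to it are the $A_i$. By Theorem \ref{thm:SD} c), it maps $X$ onto a complete intersection $\bar X\subset\PP^5$ of three quadrics, whose singularities are three nodes. Since $X\to\PP^1\times\PP^1$ is surjective, the sections
\[
x_0=s_0t_0,\qquad x_1=s_0t_1,\qquad x_2=s_1t_0,\qquad x_3=s_1t_1
\]
are linearly independent. The nodes have linearly independent images in $\PP^3$, so we can choose the last two coordinates $x_4,x_5$ to vanish at them. The nodes are then
\[
p_1=(1:0:0:0:0:0),\quad p_2=(0:0:0:1:0:0),\quad p_3=(1:1:1:1:0:0).
\]
The surface $\bar X$ lies in the smooth locus of the quadric $Q=\{x_0x_3=x_1x_2\}$, and it is cut out on $Q$ by a pencil $\langle q,q'\rangle$ of quadrics. For each $i$, some member $q_i$ of the pencil cuts on $Q$ a divisor singular at $p_i$. For a suitable basis of the pencil, each $q_i$ is one of $q$, $q'$, $q+q'$.

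Now $Q$ and the $p_i$ do not depend on $X$. For each of the finitely many ways of choosing $q_1,q_2,q_3$ among $q$, $q'$, $q+q'$, the conditions
\[
q(p_i)=q'(p_i)=0,\qquad d(q_i|_Q)(p_i)=0\qquad(i=1,2,3)
\]
are linear, so they define a vector space $W$ of pairs $(q,q')$. Keep only those $W$ that contain a pair coming from some $X$. Let $W^\circ\subset W$ be the open set on which $Q\cap\{q=q'=0\}$ is a surface that misses the vertex of $Q$, has nodes at the $p_i$ and is smooth elsewhere.

Blowing up the $p_i$ gives a family of K3 surfaces over $W^\circ$. The two rulings of $Q$ and the three exceptional curves embed $N_5$ in their N\'eron--Severi lattices. This embedding is locally constant in cohomology and primitive at one point, hence primitive everywhere. The resulting period map $W^\circ\to\cM$ is a morphism by Borel's theorem \cite{Bor}. The images of these finitely many maps contain the very general point of $\cM$, so one of the maps is dominant. Therefore $\cM$ is unirational, and Theorem \ref{thm:5} is proved.\qed

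\section{Rank 9: the lattice $U(2)\oplus\bA_1^{\oplus7}$}\label{sec:9}

In $N_9$, put
\[
\ell=3h+2\omega,\qquad A_i=C_{\omega-e_i}\quad(i=1,\dots,8).
\]
These classes are pairwise orthogonal, with $\ell^2=2$ and $A_i^2=-2$. Comparing determinants, we see that they form a basis. The basis
\[
\ell-A_1,\quad\ell-A_2,\quad\ell-A_1-A_2,\quad A_3,\dots,A_8
\]
then shows that $N_9\simeq U(2)\oplus\bA_1^{\oplus7}$. We have $3\ell-\sum A_i=h$, and for a root $\alpha$ with coordinate sum $\sigma$,
\begin{equation}\label{eq:deg}
\tfrac12\,C_\alpha\cdot\ell=3-\sigma,\qquad\tfrac12\,C_\alpha\cdot A_i=1-\tfrac12\sigma+\alpha_i.
\end{equation}
Note that $\sigma\leq3$, with equality exactly when $C_\alpha$ is one of the $A_i$.

\begin{proof}[Proof of Theorem \ref{thm:9}]
By Proposition \ref{prop:curves} and \eqref{eq:deg}, the class $\ell$ is nef, and the curves orthogonal to it are the disjoint curves $A_i$. All intersection numbers in $N_9$ are even, so $|\ell|$ is base-point free. By Theorem \ref{thm:SD}, it defines a double cover $f_1\colon X\to\PP^2$ branched over a sextic with $8$ nodes $p_i=f_1(A_i)$, and $f_1$ lifts to a finite double cover $\pi\colon X\to Z$. The ramification divisor has class
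\[
\pi^*(-K_Z)=3\ell-\sum A_i=h.
\]
Proposition \ref{prop:plane} therefore gives the assertions about $f_2$, and Lemma \ref{lem:second} gives $\Aut(X)$. By the same lemma, if $C_\alpha$ is not contracted, the numbers \eqref{eq:deg} are the degree of $f_1(C_\alpha)$ and its multiplicity at $p_i$. Their values, listed in Section \ref{sec:table}, are those of the theorem.
\end{proof}

\section{Rank 10: the lattice $U\oplus\bA_1^{\oplus8}$}\label{sec:10}

Keep the classes $\ell$ and $A_i$ of Section \ref{sec:9}, and put
\[
E=\tfrac12(\ell-a)=A_1+B_1^+\in N_{10}.
\]
Then $E^2=0$ and $E\cdot a=1$, and both $E$ and $a$ are orthogonal to the $A_i$. So $E,a,A_1,\dots,A_8$ span a copy of $U\oplus\bA_1^{\oplus8}$, which equals $N_{10}$ by comparing determinants. Besides \eqref{eq:deg}, we have
\begin{equation}\label{eq:deg10}
C_\alpha\cdot E=3-\sigma,\qquad B_i^\pm\cdot E=1\mp1,\qquad B_i^\pm\cdot A_i=1\pm1,\qquad B_i^\pm\cdot A_j=1\mp1\quad(j\neq i).
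\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:10}]
By Proposition \ref{prop:curves} and \eqref{eq:deg10}, the class $E$ is nef. It defines an elliptic fibration with section $a$, and the curves orthogonal to $a$ and $E$ are the $A_i$. Theorem \ref{thm:SD} gives a double cover $f_1\colon X\to\bF_4$ branched over $s+b$, where $b$ has $8$ nodes $p_i=f_1(A_i)$. Let $\pi\colon X\to Z$ be its lift to the blow-up of the nodes. Since $-K_{\bF_4}=2s+6f$, the ramification divisor, which contains $a$, has class
\[
\pi^*(-K_Z)=4a+6E-\sum A_i=a+h.
\]
So Lemma \ref{lem:second} applies and gives $\Aut(X)$. It also shows that the image of a $(-2)$-curve $A\neq a,A_1,\dots,A_8$ has class $\frac12(A\cdot E)L+(A\cdot a)f$ and multiplicity $\frac12A\cdot A_i$ at $p_i$. The values given by \eqref{eq:deg} and \eqref{eq:deg10}, listed in Section \ref{sec:table}, are those of the theorem.

Proposition \ref{prop:plane} gives $f_2$, the $64$ conics and the $8$ lines. Each line is tangent to the sextic wherever it meets it away from the node. It remains to see that, for general $X$, there is such a point on each line. The involution $\iota$ acts non-trivially on the target of $f_2$. It fixes pointwise the line under the genus $2$ ramification curve, and it fixes the node, which is not on that line. In suitable coordinates it is therefore $z\mapsto-z$, the node is $(0:0:1)$, and the sextic has the shape found in \cite{CMR}:
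\[
g_2(x,y)z^4+g_4(x,y)z^2+g_6(x,y)=0.
\]
A line through the node meets this curve nowhere else only if it corresponds to a common zero of $g_2$ and $g_4$. The absence of a common zero is a Zariski open condition, and it is achieved by an arbitrarily small change of $g_4$. The non-symplectic involution $\iota$ deforms along with $g_4$, so its invariant lattice $N_{10}$ remains algebraic. Hence the condition holds for general $X$.
\end{proof}

\section{Table: images of the $(-2)$-curves}\label{sec:table}

The table evaluates \eqref{eq:deg} and \eqref{eq:deg10} for the covers $f_1$. For $\alpha=\omega-e_J$ with $|J|=2k+1$, one has $3-\sigma=2k$, and the multiplicities are $k-1$ on $J$ and $k$ off $J$. A dash means that the class is not a $(-2)$-curve in that rank. Each image curve is the only one with its class and multiplicities, because a $(-2)$-curve is alone in its linear system.

\begin{center}
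\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|l|}
\hline
Curve&Number&Rank $9$&Rank $10$&Multiplicities\\\hline
$A_i$&$8$&$p_i$&$p_i$&\\
$C_{\omega-e_J}$, $|J|=3$&$56$&conic&$L$&$0$ on $J$, $1$ elsewhere\\
$C_{\omega-e_J}$, $|J|=5$&$56$&quartic&$2L$&$1$ on $J$, $2$ elsewhere\\
$C_{\omega-e_J}$, $|J|=7$&$8$&sextic&$3L$&$2$ on $J$, $3$ elsewhere\\\hline
$C_{e_i+e_j}$&$28$&line&--&$1$ at $p_i,p_j$, $0$ elsewhere\\
$C_{e_i-e_j}$&$56$&cubic&--&$2$ at $p_i$, $0$ at $p_j$, $1$ elsewhere\\
$C_{-e_i-e_j}$&$28$&quintic&--&$1$ at $p_i,p_j$, $2$ elsewhere\\\hline
$a$&$1$&--&$s$&$0$\\
$B_i^+$&$8$&--&$f$&$1$ at $p_i$, $0$ elsewhere\\
$B_i^-$&$8$&--&$L'$&$0$ at $p_i$, $1$ elsewhere\\\hline
Total&&$240$&$145$&\\\hline
\end{tabular}
\end{center}

\end{document}
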